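\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fp}{fp}

\begin{document}

\title[Soergel bimodules over fields of characteristic zero]
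{Simple transitive $2$-representations of Soergel bimodules over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify simple transitive $2$-representations of the subquotients $\cQ_n$ of dihedral Soergel bimodules, for all $n$ and over every field of characteristic zero containing $\cos(2\pi/n)$. The answer consists of a Dynkin diagram of any of the types $A$--$G$ and an inclusion of division algebras. We also solve the classification problem for Soergel bimodules of all irreducible Weyl groups over every field of characteristic zero, and treat all but one of the two-sided cells in types $H_3$ and $H_4$. As an application, a simple module over an irreducible Weyl group has a finitary categorification over $\mathbb{Q}$ if and only if it is special.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

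Once the complex representations of an algebra are known, one asks over which fields they can be realized, and which new simple modules appear over smaller fields. For Weyl groups nothing new appears, since all their representations are rational. One categorical level higher the situation is quite different.

Simple transitive $2$-representations were introduced in \cite{MM} as an analogue of simple modules. Mackaay and Mazorchuk \cite{MaMa} attached to the dihedral group of order $2n$ a subquotient $\cQ_n$ of the $2$-category of Soergel bimodules. They proved that, over $\mathbb{C}$, all simple transitive $2$-representations of $\cQ_5$ are cell $2$-representations, while $\cQ_4$ has exactly one further such $2$-representation. The papers \cite{KMMZ,MT} led to an $ADE$ classification for all dihedral groups. Finally, \cite{MMMTZ} reduced the problem for an arbitrary finite Coxeter group to Lusztig's asymptotic categories and solved it outside types $H_3$ and $H_4$; see \cite{RT,ERT} for progress in these types and \cite{Mi} for a survey. All these classifications are over an algebraically closed field, although Soergel bimodules are defined over a real number field, which is $\mathbb{Q}$ for Weyl groups.

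In the present paper we remove the assumption that the field is algebraically closed. Theorem~\ref{thmQ} classifies the faithful simple transitive $2$-representations of $\cQ_n$, for all $n\geq 3$, in terms of two-coloured Dynkin diagrams with Coxeter number $n$ and inclusions of division algebras. The types $B$, $C$, $F_4$ and $G_2$, which are absent over $\mathbb{C}$, all occur. For instance, over $\mathbb{R}$ there are ten such $2$-representations of $\cQ_4$ and three of $\cQ_5$.

Theorems~\ref{thmW} and~\ref{thmsmall} give the classification for Soergel bimodules of irreducible Weyl groups over any field of characteristic zero. This is not a formal consequence of the complex classification. A complex fusion category may have many split rational forms with different module categories, as happens for vector spaces graded by the Klein four-group. We therefore determine the form that occurs: the description of asymptotic categories by equivariant sheaves, conjectured by Lusztig and proved in \cite{BFO}, is valid over $\mathbb{Q}$ for the category that governs our problem.

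It is known that the two-dimensional simple module in type $B_2$ has no complex finitary categorification, see \cite{MM}. Theorem~\ref{thmspecial} shows that, over the field of definition of Soergel bimodules, a simple module over any finite irreducible Coxeter group can be categorified exactly when it is special and has rational character. For Weyl groups these are all the special modules.

Two limitations concern types $H_3$ and $H_4$. For the cell with $\mathbf{a}$-value $6$ in type $H_4$ we reduce the classification to a split fusion category, but obtain no list. For three other cells our list depends on a sign attached to the complex asymptotic category. We treat both signs and do not compute which one occurs. Theorem~\ref{thmspecial} is not affected by either limitation.

Our main inputs are the complex structure theorems of \cite{MMMTZ,BFO,Os2}. We also adapt the treatment of Temperley--Lieb module categories in \cite{EO} and of pointed module categories in \cite{Os1}. The data in Theorem~\ref{thmQ} are species in the sense of \cite{DR}. A real zigzag algebra of type $B$, built from $\mathbb{R}\subset\mathbb{C}$, appears in \cite{HN}. For fusion categories and their module categories over non-closed fields, see \cite{EG,Sa,WS}.

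Section~\ref{s2} contains the general tools. In Section~\ref{s3} we define our $2$-categories and reduce the problem to a semisimple one. Section~\ref{s4} deals with $\cQ_n$, Section~\ref{s5} with the other types, and Section~\ref{s6} with categorification of simple modules.

\section{Generalities on $2$-categories and $2$-representations}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

Throughout, $\Bbbk$ is a field of characteristic zero and $\Gamma=\mathrm{Gal}(\overline{\Bbbk}/\Bbbk)$. A $\Bbbk$-linear category is \emph{finitary} if it is equivalent to the category of finitely generated projective modules over a finite dimensional $\Bbbk$-algebra. Its \emph{rank} is the number of isomorphism classes of indecomposable objects. It is \emph{split} if $\End(X)/\rad\End(X)=\Bbbk$ for each indecomposable $X$. The radical of a finitary category is nilpotent, and is the largest ideal which contains no identity of a non-zero object. Extension of scalars is always followed by splitting idempotents. It commutes with taking the radical. Division algebras are finite dimensional over $\Bbbk$, but need not be central.

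We identify $2$-categories with one object and monoidal categories, and suppress coherence isomorphisms. In this section $\cC$ is a finitary monoidal category in which all objects have left and right adjoints. A \emph{$2$-representation} of $\cC$ is a finitary $\cC$-module category. It is \emph{simple transitive} if it is non-zero and has no non-zero proper $\cC$-invariant ideals. In that case each non-zero object generates it under the action and taking direct sums and summands. By adjunction, a semisimple $2$-representation is simple transitive if and only if it is indecomposable.

If $\cC$ is semisimple, it is called \emph{multifusion}, and \emph{fusion} if moreover $\one$ is simple. We then write $\one=\bigoplus_i\one_i$ with $\one_i$ simple, and $\cC_{ij}=\one_i\cC\one_j$.

\subsection{Nilpotent $2$-ideals}\label{s2.2}

The morphisms $\alpha$ such that $F\alpha G\in\rad\cC$ for all $F,G\in\cC$ form the largest $2$-ideal which contains no identity of a non-zero object. We denote the quotient by $\cC^{\mathrm{red}}$. As the defining conditions are linear, this construction commutes with extension of scalars.

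\begin{lemma}\label{lemnil}
Every simple transitive $2$-representation $\M$ of $\cC$ factors through $\cC^{\mathrm{red}}$.
\end{lemma}

\begin{proof}
For a $2$-ideal $\cI$, let $\cI\M$ be the invariant ideal of $\M$ generated by all $\alpha_X$ with $\alpha\in\cI$. Assume that $\cI\M=\M$. Each $\mathrm{id}_X$ is then a sum of morphisms factoring through some $\beta_Y$ with $\beta\in\cI$. So, for $\alpha\in\cI^r$, the morphism $\alpha_X$ is a sum of morphisms factoring through some $(\alpha\circ_0\beta)_Y$. The horizontal composite $\alpha\circ_0\beta$ lies in $\cI^{r+1}$ by the interchange law. By induction $\cI^r\M=\M$ for all $r$. Hence $\cI\M=0$ whenever $\cI$ is nilpotent.
\end{proof}

\subsection{Separable algebras}\label{s2.3}

Let $A$ be a separable algebra in $\cC$, and let $\cB$ be the monoidal category of $A$-$A$--bimodules. Consider the $2$-category $\hat{\cC}$ with two objects $\ti$ and $\tj$, which stand for the algebras $\one$ and $A$, and with bimodules as $1$-morphisms. Let $U\colon\tj\to\ti$ and $T\colon\ti\to\tj$ be $A$ viewed as a right and as a left module. Then $T$ is left adjoint to $U$, we have $UT=A$, and the counit $TU\to\one_{\tj}$ splits. Each $P\colon\tj\to\ti$ is a summand of some $FU$, and so has a left adjoint $P^L$.

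A $2$-representation $\M$ of $\cC$ extends to $\hat{\cC}$. Its value at $\tj$ is the category $\M^A$ of left $A$-modules in $\M$, and $U$ acts as the forgetful functor. Every $2$-representation of $\hat{\cC}$ is of this form: since the counit splits, its value at $\tj$ is the idempotent completion of the category of free $A$-modules. The following is a version of Morita theory, compare \cite{DoRe}.

\begin{proposition}\label{propmorita}
The assignment $\M\mapsto\M^A$ is a bijection, on equivalence classes, from simple transitive $2$-representations of $\cC$ which do not annihilate $A$ to simple transitive $2$-representations of $\cB$.
\end{proposition}

\begin{proof}
Call $\M$ \emph{generated by $A$} if each object is a summand of some $PX$, with $P\colon\tj\to\ti$ and $X\in\M^A$. This holds if $\M$ is simple transitive and does not annihilate $A$. In any action of $\hat{\cC}$ we have
\begin{equation}\label{eqadj}
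\Hom(PX,QY)\cong\Hom(Q^LPX,Y),
\end{equation}
and the right-hand side only involves the action of $\cB$.

Let $\N$ be a $2$-representation of $\cB$. For $\mathtt{l}\in\{\ti,\tj\}$, let $\tilde{\N}(\mathtt{l})$ be the category of $\cB$-module functors $\hat{\cC}(\mathtt{l},\tj)\to\N$. Then $\hat{\cC}$ acts on $\tilde{\N}$ by precomposition, and $\tilde{\N}(\tj)\simeq\N$. Let $\Ind\N\subset\tilde{\N}(\ti)$ consist of the summands of direct sums of objects $PX$, with $X\in\N$. It is finitary by \eqref{eqadj}, and $(\Ind\N)^A\simeq\N$.

If $\M$ is generated by $A$ and $\N=\M^A$, then $X\mapsto(Z\mapsto ZX)$ is a morphism $\M\to\tilde{\N}$ which is an equivalence at $\tj$. By \eqref{eqadj} it identifies $\M$ with $\Ind\N$. Thus $2$-representations generated by $A$ correspond bijectively to $2$-representations of $\cB$. It remains to compare ideals.

Let $\M$ be simple transitive and let $I$ be a non-zero invariant ideal of $\M^A$. The morphisms $f$ with $Zf\in I$ for all $Z\colon\ti\to\tj$ form an invariant ideal of $\M$. It contains $U(I)\neq0$, so it is all of $\M$. Hence $I$ contains the identity of each $TUX$, and thus of its summand $X$.

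Conversely, let $\M$ be generated by $A$, let $\M^A$ be simple transitive, and let $I$ be a non-zero invariant ideal of $\M$. The morphisms $g$ with $Pg\in I$ for all $P\colon\tj\to\ti$ form an invariant ideal of $\M^A$. Choose a non-zero $f\in I$ with target of the form $QY$. Then $Q^Lf$ lies in this ideal and is non-zero by adjunction. So the ideal is all of $\M^A$, and $I$ contains the identity of each $PX$.
\end{proof}

\subsection{Semisimplicity}\label{s2.4}

The next proof is the Perron--Frobenius argument of \cite{KMMZ}. We include it to show that it does not need a closed field.

\begin{lemma}\label{lemrad}
Let $\N$ be a $2$-representation of a split multifusion category $\cB$. Then $\rad\N$ is $\cB$-invariant. Consequently, $\N$ is simple transitive if and only if it is semisimple and indecomposable.
\end{lemma}

\begin{proof}
Assume first that $\cB$ is fusion. Write $\fp$ for the Frobenius--Perron dimension and put $R=\sum_G\fp(G)[G]$, summing over simple objects. Then $R[F]=[F]R=\fp(F)R$, see \cite[Section~3.3]{EGNO}. Let $\ell(X)$ be the number of indecomposable summands of $X\in\N$, and set $\nu(X)=\sum_G\fp(G)\ell(GX)$. Then $\nu$ is additive, is positive on non-zero objects, and satisfies $\nu(FX)=\fp(F)\nu(X)$.

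View $\N$ as the category of projective objects in its abelianization, on which $\cB$ acts by right exact functors. For $Z$ in the abelianization, let $p(Z)$ be the value of $\nu$ on its projective cover. Then $p(FZ)\leq\fp(F)p(Z)$, with equality if and only if $F$ sends the projective cover of $Z$ to that of $FZ$. From $[F]R=\fp(F)R$ we get
\[
\sum_G\fp(G)\,p(FGZ)=\sum_G\fp(G)\fp(F)\,p(GZ).
\]
So equality holds in each term, in particular for $G=\one$. Hence $F$ preserves projective covers. A morphism $f\colon X\to Y$ of $\N$ lies in the radical if and only if $Y\to\operatorname{coker}f$ is a projective cover. This proves the fusion case.

In general, let $F\in\cB_{ji}$ be simple and let $f\in\rad(\one_i\N)$. Suppose that the identity of some $X\neq0$ factors through $Ff$. Then the identity of $F^*X$ factors through $F^*Ff$. We have $F^*X\neq0$, because $X$ is a summand of $FF^*X$. This contradicts the fusion case for $\cB_{ii}$.
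\end{proof}

\section{The $2$-categories $\cS_{\J}$ and $\cQ_n$}\label{s3}

\subsection{Soergel bimodules}\label{s3.1}

Let $W$ be a finite Coxeter group with Coxeter matrix $(m_{st})$, and let $\Bbbk_0\subset\mathbb{R}$ be the field generated by all $\cos(2\pi/m_{st})$. The Coxeter graph is a forest, so the reflection representation is defined over $\Bbbk_0$. From now on $\Bbbk$ is an arbitrary extension of $\Bbbk_0$. We denote by $\cS$ the $2$-category of Soergel bimodules over the coinvariant algebra of $W$ with coefficients in $\Bbbk$.

Over $\mathbb{C}$, the indecomposable objects $\theta_w$, for $w\in W$, categorify the Kazhdan--Lusztig basis \cite{EW}. They carry gradings for which the spaces $\Hom(\theta_x,\theta_y)$ are non-negatively graded, with degree zero part of dimension $\delta_{x,y}$.

Each $\theta_w$ is defined over $\Bbbk_0$, by induction on the length of $w$. Indeed, the multiplicity of a split indecomposable summand does not change under extension of scalars. So removing from a Bott--Samelson bimodule for $w$ all shifts of $\theta_y$ with $y<w$ leaves a $\Bbbk_0$-form of $\theta_w$. Thus $\cS$ is split, and its combinatorics does not depend on $\Bbbk$.

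We order two-sided cells so that $\{e\}$ is the smallest. For a two-sided cell $\J$, put
\[
\cS_{\J}=\big(\cS/\langle\mathrm{id}_{\theta_w}: w\not\leq_J\J\rangle\big)^{\mathrm{red}}.
\]
Let $\M$ be a simple transitive $2$-representation of $\cS$, and let $\J$ be a maximal cell which $\M$ does not annihilate. Each object of $\M$ is a summand of some $\theta X$, where $\theta$ is a direct sum of objects from $\J$. If $w\not\leq_J\J$, then all summands of $\theta_w\theta$ are strictly above $\J$, so $\theta_w$ acts as zero. Hence $\J$ is unique; it is called the \emph{apex} of $\M$. By Lemma~\ref{lemnil}, simple transitive $2$-representations with apex $\J$ are the same as those of $\cS_{\J}$ which do not annihilate $\J$.

\subsection{The $2$-subquotient $\cQ_n$}\label{s3.2}

Let $W=\langle s,t\rangle$ be dihedral of order $2n\geq6$. Let $\J=W\setminus\{e,w_0\}$ be its middle cell, and let $\mathcal{H}\subset\J$ consist of the elements whose reduced expression starts and ends with $s$. Following \cite{MaMa}, let $\cQ_n'$ be the $2$-full subcategory of $\cS/\langle\mathrm{id}_{\theta_{w_0}}\rangle$ on the direct sums of $\theta_e$ and the $\theta_w$ with $w\in\mathcal{H}$. Put $\cQ_n=(\cQ_n')^{\mathrm{red}}$. This is a quotient of the $2$-full subcategory of $\cS_{\J}$ on the same objects.

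A simple transitive $2$-representation of $\cQ_n$ is faithful if and only if it does not annihilate $\theta_s$. By Lemma~\ref{lemnil}, the non-faithful ones are $2$-representations of the category of vector spaces. So they are the categories $D$-mod, where $D$ is a division algebra.

\subsection{Duflo involutions}\label{s3.3}

Let $W$ again be arbitrary, and let $\J$ be a two-sided cell with $\mathbf{a}$-value $\mathbf{a}$. Lusztig's asymptotic category $\cA_{\J}$ is a complex multifusion category whose simple objects are indexed by $\J$, see \cite[Chapter~18]{Lu2} and \cite{EW2}. It categorifies the asymptotic ring of $\J$, with structure constants $\gamma_{x,y,z^{-1}}$. The summands of its unit are the Duflo involutions in $\J$, one for each left cell.

We use the following result from \cite[Sections~4--7]{MMMTZ}. It is phrased there in terms of coalgebras; taking adjoints gives the form below.

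\begin{theorem}[\cite{MMMTZ}]\label{thmcomplex}
Let $\Bbbk=\mathbb{C}$. For each Duflo involution $d\in\J$, the object $\theta_d$ is a separable algebra in $\cS_{\J}$, with multiplication of degree $-\mathbf{a}$. For $x\in\J$, let $d'$ and $d$ be the Duflo involutions in the right and the left cell of $x$. Then $\theta_x$ is a $\theta_{d'}$-$\theta_d$--bimodule, with action maps of degree $-\mathbf{a}$. The category of bimodules over $A=\prod_d\theta_d$ is semisimple with simple objects $\theta_x$, $x\in\J$, and is monoidally equivalent to $\cA_{\J}$ via $\theta_x\mapsto x$.
\end{theorem}

\begin{proposition}\label{propform}
The separable algebra $A$ and the bimodules $\theta_x$ are defined over $\Bbbk_0$. The category $\cB_{\J}$ of $A$-$A$--bimodules over $\Bbbk$ is a split multifusion category, obtained by extension of scalars from a split $\Bbbk_0$-form of $\cA_{\J}$.
\end{proposition}

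\begin{proof}
For $x,y\in\J$, the product $\theta_x\theta_y$ in $\cS_{\J}$ is a sum of objects $\theta_z$, with $z\in\J$, shifted by at most $\mathbf{a}$ in either direction. Therefore the maps $\theta_x\theta_y\to\theta_z$ of degree $-\mathbf{a}$ form a space of dimension $\gamma_{x,y,z^{-1}}$. In particular, each multiplication map and each action map in Theorem~\ref{thmcomplex} spans a one-dimensional space defined over $\Bbbk_0$.

Rescaling the multiplication of $\theta_d$ gives an isomorphic algebra, so we may assume that the multiplication is defined over $\Bbbk_0$. The unit is the unique solution of a linear system over $\Bbbk_0$. Separability is the solvability of another such system. So both descend. Each action map is a multiple of a map defined over $\Bbbk_0$, and the unit axiom forces the scalar to lie in $\Bbbk_0$.

Spaces of bimodule maps commute with extension of scalars. For a bimodule $Z$ over $\Bbbk_0$, the evaluation map $\bigoplus_x\Hom(\theta_x,Z)\otimes\theta_x\to Z$ is invertible over $\mathbb{C}$, hence over $\Bbbk_0$. Each bimodule over $\Bbbk$ is a summand of a free one, and free bimodules are defined over $\Bbbk_0$. So $\cB_{\J}$ is split semisimple. Finally, the units and counits of the adjunctions for simple objects lie in one-dimensional spaces, and so can be chosen over $\Bbbk_0$.
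\end{proof}

We write $\cB_{d'd}$ for the components of $\cB_{\J}$.

\subsection{Reduction to the semisimple case}\label{s3.4}

\begin{theorem}\label{thmred}
Let $d\in\J$ be a Duflo involution.
\begin{enumerate}[$($i$)$]
\item\label{red1} Up to equivalence, $\M\mapsto\M^A$ is a bijection from simple transitive $2$-representations of $\cS$ with apex $\J$ to indecomposable semisimple $\cB_{\J}$-module categories. The same holds for $\M\mapsto\M^{\theta_d}$ and $\cB_{dd}$.
\item\label{red2} The forgetful functor induces an equivalence $\M^A=\bigoplus_{d'}\M^{\theta_{d'}}\to\M/\rad\M$.
\item\label{red3} Both claims hold for faithful simple transitive $2$-representations of $\cQ_n$, with $\theta_s$ in place of $A$ and $\cB_{ss}$ in place of $\cB_{\J}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim~\eqref{red1} follows from Propositions~\ref{propmorita} and~\ref{propform} and Lemma~\ref{lemrad}.

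For~\eqref{red2}, let $\mathcal{P}$ be the category of right $A$-modules in $\cS_{\J}$. The objects $U\theta_x$ of $\mathcal{P}$ are split indecomposable and pairwise non-isomorphic, since this is true of the underlying objects. So, for $Z\in\cB_{\J}$, each morphism $U\to UZ$ is the sum of a morphism coming from $\cB_{\J}$ and a morphism in $\rad\mathcal{P}$.

For $X,Y\in\M^A$, let $I(X,Y)\subset\Hom(UX,UY)$ be spanned by the morphisms $Uf\circ\alpha_X$, where $\alpha\colon U\to UZ$ lies in $\rad\mathcal{P}$ and $f\colon ZX\to Y$ lies in $\M^A$. By adjunction, every morphism $UX\to UY$ has the form $Uf\circ\eta_X$, where $\eta\colon U\to U(TU)$ is given by the unit. Hence
\[
\Hom(UX,UY)=U\Hom(X,Y)+I(X,Y).
\]
The spaces $I(X,Y)$ are stable under composition with morphisms coming from $\M^A$. Moreover,
\[
(Ug\circ\alpha'_Y)\circ(Uf\circ\alpha_X)=U(g\circ Z'f)\circ(\alpha'_Z\circ\alpha)_X .
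\]
Here $\alpha'_Z\in\rad\mathcal{P}$, by Lemma~\ref{lemrad} applied to the right action of $\cB_{\J}$ on $\mathcal{P}$. As $\rad\mathcal{P}$ is nilpotent, $I$ is a nilpotent ideal. So $\M^A\to\M/\rad\M$ is full. It is faithful, because $\M^A$ is semisimple and no non-zero object is sent to zero. It is dense, because each object of $\M$ is a summand of a sum of objects $\theta_xX$ with $x\in\J$, and these are $A$-modules.

For~\eqref{red3}, the quotient map induces a monoidal functor from $\cB_{ss}$ to the category of $\theta_s$-$\theta_s$--bimodules in $\cQ_n$. Bimodule maps $\theta_sF\theta_s\to Z$ are the same as morphisms $F\to Z$, and every bimodule is a summand of a free one. So this functor is full and dense. It kills no non-zero object and $\cB_{ss}$ is semisimple, so it is an equivalence. The above proofs now apply without change.
\end{proof}

\section{Simple transitive $2$-representations of $\cQ_n$}\label{s4}

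\subsection{The result}\label{s4.1}

By a Dynkin diagram we mean a connected diagram of finite type. Those with Coxeter number $n$ are $A_{n-1}$; the diagrams $B_m$, $C_m$ and $D_{m+1}$ if $n=2m$; and $G_2$ for $n=6$, $E_6$ and $F_4$ for $n=12$, $E_7$ for $n=18$, $E_8$ for $n=30$. As usual $B_2=C_2$ and $D_3=A_3$. A \emph{two-colouring} labels the vertices by $s$ and $t$ so that neighbours have different labels. Let $r(\Delta)\in\{1,2,3\}$ be the largest multiplicity of an edge of $\Delta$.

\begin{theorem}\label{thmQ}
Let $n\geq3$ and let $\Bbbk$ be any extension of $\mathbb{Q}(\cos(2\pi/n))$. The following sets are in natural bijection:
\begin{enumerate}[$($a$)$]
\item\label{Qa} equivalence classes of faithful simple transitive $2$-representations of $\cQ_n$;
\item\label{Qb} equivalence classes of simple transitive $2$-representations of Soergel bimodules of type $I_2(n)$ whose apex is the middle cell;
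\item\label{Qc} isomorphism classes of pairs $(\Delta,\,D\subset D')$, where $\Delta$ is a two-coloured Dynkin diagram with Coxeter number $n$, and $D\subset D'$ are division algebras with $\dim_{\Bbbk}D'=r(\Delta)\dim_{\Bbbk}D$.
\end{enumerate}
The indecomposable objects in \eqref{Qb} are indexed by the vertices of $\Delta$, and those in \eqref{Qa} by the vertices coloured $s$. The endomorphism algebra of such an object, modulo its radical, is $D'$ for a long root and $D$ for a short root.
\end{theorem}

For $\Bbbk=\mathbb{C}$ we have $D=D'=\mathbb{C}$, so $\Delta$ is simply laced. The unique two-colouring of $A_4$ gives the theorem of \cite{MaMa} on $\cQ_5$. The two colourings of $A_3$ give their theorem on $\cQ_4$.

\begin{corollary}\label{correal}
Over $\mathbb{R}$, the number of faithful simple transitive $2$-representations of $\cQ_n$ is $3$ for odd $n$, $10$ for $n=4$, $30$ for $n=12$, $26$ for $n\in\{18,30\}$, and $20$ for all other even $n$.
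\end{corollary}

\begin{proof}
There are three real division algebras. There are two inclusions of index two, namely $\mathbb{R}\subset\mathbb{C}$ and $\mathbb{C}\subset\mathbb{H}$, and none of index three. Up to isomorphism, $A_{n-1}$ has one two-colouring for odd $n$, and every other diagram has two.
\end{proof}

\subsection{A presentation of $\cB_{\J}$}\label{s4.2}

We say that a split multifusion category $\cB$ has \emph{type $n$} if the following holds. Its simple objects are $X_m^i$, where $i\in\{s,t\}$ and $0\leq m\leq n-2$, with $X_0^i=\one_i$. The objects $E=X_1^s\in\cB_{ts}$ and $F=X_1^t\in\cB_{st}$ are dual to each other, and
\[
(E\oplus F)X_m^i\cong X_{m-1}^i\oplus X_{m+1}^i,\qquad\text{where }X^i_{-1}=X^i_{n-1}=0.
\]
These are the multiplication rules in the asymptotic ring of the middle cell, with $X_m^i$ the element of length $m+1$ ending in $i$. So $\cB_{\J}$ has type $n$.

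Let $\cB$ have type $n$, and choose adjunctions $E\dashv F$ and $F\dashv E$. Composing a unit with a counit gives two scalars $\kappa_s\in\End(\one_s)$ and $\kappa_t\in\End(\one_t)$, the \emph{circles}. They are non-zero, since $\one_s$ occurs once in $FE$ and $\one_t$ occurs once in $EF$. Choose $q\in\overline{\Bbbk}$ with $(q+q^{-1})^2=\kappa_s\kappa_t$, and let $[m]$ denote the corresponding quantum integer.

We obtain a $2$-functor to $\cB$ from the two-coloured Temperley--Lieb $2$-category $\mathrm{TL}$. This is the additive and idempotent completion of the free $2$-category on a biadjoint pair with circles $\kappa_s$ and $\kappa_t$. We recall the standard properties of its Jones--Wenzl objects $\mathrm{JW}_m^i$, see \cite{El}. If $[1],\dots,[m]$ are non-zero, then $\mathrm{JW}^i_m$ exists and its closure is a non-zero multiple of $[m+1]$. If $[m+1]\neq0$ too, then adding a strand to $\mathrm{JW}_m^i$ gives $\mathrm{JW}_{m-1}^i\oplus\mathrm{JW}_{m+1}^i$. These objects have scalar endomorphisms and no morphisms between different ones. The next lemma is the usual recognition argument, compare \cite{KW}.

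\begin{lemma}\label{lemTL}
The element $q^2$ is a primitive $n$-th root of unity, and $\cB$ is the quotient of $\mathrm{TL}$ by the $2$-ideal generated by $\mathrm{JW}_{n-1}^s$ and $\mathrm{JW}_{n-1}^t$.
\end{lemma}

\begin{proof}
Assume that $\mathrm{JW}_l^i$ exists and is sent to $X_l^i$ for all $l\leq m$, where $m\leq n-2$. The closure of $\mathrm{JW}_m^i$ is sent to a composite of non-zero maps $\one_i\to(X_m^i)^*X_m^i\to\one_i$. It is non-zero, as $\one_i$ has multiplicity one in the middle term. So $[m+1]\neq0$, and $\mathrm{JW}_{m+1}^i$ exists and is sent to $X_{m+1}^i$.

By induction, $[1],\dots,[n-1]$ are non-zero and $\mathrm{JW}_{n-1}^i$ is sent to zero. Taking its closure gives $[n]=0$. This proves the first claim. In the quotient, every $1$-morphism is a sum of objects $\mathrm{JW}_m^i$ with $m\leq n-2$. These are sent bijectively to the simple objects of $\cB$, and the second claim follows.
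\end{proof}

\subsection{Reduction to species}\label{s4.3}

A \emph{species} is a triple $(\N_s,\N_t,E)$ consisting of two finitary semisimple categories and a $\Bbbk$-linear functor $E\colon\N_s\to\N_t$. Let $F$ be the right adjoint of $E$. Let $S_i$ be the simple objects of $\N_s\oplus\N_t$, put $D_i=\End(S_i)$, and let $b_{ij}$ be the multiplicity of $S_i$ in $(E\oplus F)S_j$. By adjunction,
\begin{equation}\label{eqsym}
b_{ij}\dim_{\Bbbk}D_i=b_{ji}\dim_{\Bbbk}D_j.
\end{equation}
The species has \emph{type $\Delta$} if $2-\mathsf{b}$, where $\mathsf{b}=(b_{ij})$, is the Cartan matrix of $\Delta$. In this case the eigenvalues of $\mathsf{b}$ are the numbers $2\cos(\pi e/h)$, where $h$ is the Coxeter number and $e$ runs through the exponents.

\begin{proposition}\label{propspecies}
Let $\cB$ have type $n$. Then $\N\mapsto(\one_s\N,\one_t\N,E)$ is a bijection, on equivalence classes, from indecomposable semisimple $\cB$-module categories to species whose type is a Dynkin diagram with Coxeter number $n$.
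\end{proposition}

\begin{proof}
Define polynomials by $u_0=1$, $u_1=z$ and $u_{m+1}=zu_m-u_{m-1}$. The roots of $u_{m-1}$ are $2\cos(\pi j/m)$ for $0<j<m$.

Let $\N$ be an indecomposable semisimple module category. The object $X_m^s\oplus X_m^t$ acts with matrix $u_m(\mathsf{b})$. Hence $u_{n-1}(\mathsf{b})=0$, and all eigenvalues of $\mathsf{b}$ lie in the interval $(-2,2)$. By \eqref{eqsym}, $2-\mathsf{b}$ is then the Cartan matrix of a Dynkin diagram. Let $h$ be its Coxeter number. Then $u_{h-1}(\mathsf{b})=0$, and $h\leq n$ because $2\cos(\pi/h)$ is a root of $u_{n-1}$. For $m\leq n-2$ we have $u_m(\mathsf{b})\neq0$, as $(X_m^i)^*X_m^i$ contains $\one_i$. So $h=n$.

Conversely, take a species of Dynkin type with Coxeter number $n$, and fix the adjunction $E\dashv F$. We claim that there is exactly one adjunction $F\dashv E$ for which the circles are $\kappa_s$ and $\kappa_t$. Granting this, $\mathrm{TL}$ acts, and $\mathrm{JW}_{n-1}^s\oplus\mathrm{JW}_{n-1}^t$ acts with matrix $u_{n-1}(\mathsf{b})=0$. By Lemma~\ref{lemTL}, we get a $\cB$-module category, and it is determined by the species up to equivalence.

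The adjunction in question is a pair of natural transformations satisfying equations defined over $\Bbbk$. A unique solution over $\overline{\Bbbk}$ is $\Gamma$-invariant, so it suffices to prove the claim over $\overline{\Bbbk}$. There the matrix $\overline{\mathsf{b}}$ of the species is symmetric. Extension of scalars sends the Perron--Frobenius eigenvector of $\mathsf{b}$ to a positive eigenvector of $\overline{\mathsf{b}}$. So each component of the graph of $\overline{\mathsf{b}}$ has spectral radius $2\cos(\pi/n)$. It is therefore an $ADE$ diagram, and in particular a tree.

As in \cite{EO}, an adjunction $F\dashv E$ now amounts to a non-zero scalar $\varphi_{ij}$ for each edge joining an $s$-vertex $i$ to a $t$-vertex $j$. The conditions on the circles read
\begin{equation}\label{eqtrace}
\sum_{j\sim i}\varphi_{ij}=\kappa_s\quad\text{for all }i,\qquad
\sum_{i\sim j}\varphi_{ij}^{-1}=\kappa_t\quad\text{for all }j.
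\end{equation}
Removing leaves one at a time shows that there is at most one solution.

By Lemma~\ref{lemTL}, $\delta=q+q^{-1}$ is conjugate over $\mathbb{Q}$ to one of $\pm2\cos(\pi/n)$. Both of these numbers have an eigenvector with algebraic entries, none of them zero: the positive one, and the one obtained by changing its signs at the $t$-vertices. By conjugation there is a vector $(p_i)$ without zero entries such that $\overline{\mathsf{b}}p=\delta p$. Then $\varphi_{ij}=\kappa_sp_j/(\delta p_i)$ solves \eqref{eqtrace}, since $\delta^2=\kappa_s\kappa_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmQ}}\label{s4.4}

By Theorem~\ref{thmred}, the sets \eqref{Qa} and \eqref{Qb} are both in bijection with the indecomposable semisimple $\cB_{ss}$-module categories. By Theorem~\ref{thmred} and Proposition~\ref{propspecies}, the set \eqref{Qb} is also in bijection with the species of Dynkin type with Coxeter number $n$.

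A species of type $\Delta$ consists of a two-colouring of $\Delta$, the division algebras $D_i$, and a bimodule for each edge. For a simple edge, the bimodule is one-dimensional on both sides, and a generator identifies the two division algebras. For a multiple edge, it is one-dimensional over the algebra $D'$ at the long root. A generator then gives an embedding of the other algebra $D$ into $D'$, of index $r(\Delta)$. A different choice of generator changes these maps by inner automorphisms.

Since $\Delta$ is a tree with at most one multiple edge, the equivalence class of the species determines, and is determined by, the isomorphism class of $(\Delta,D\subset D')$. Every such pair occurs. The last assertions follow from Theorem~\ref{thmred}\eqref{red2} and \eqref{red3}.\qed

\section{Simple transitive $2$-representations in the remaining types}\label{s5}

\subsection{The complex asymptotic categories}\label{s5.1}

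From now on $W$ is irreducible. Among Weyl groups there are three \emph{exceptional} two-sided cells, one in type $E_7$ and two in type $E_8$. For any other two-sided cell $\J$ of a Weyl group, Lusztig \cite{Lu1} defined a finite group $G$ and a subgroup $G_{\LL}$ for each left cell $\LL\subset\J$. One of the following holds, see also \cite[0.3 and Section~3]{Lu3}:
\begin{enumerate}[$($I$)$]
\item\label{I} $G$ is an elementary abelian $2$-group, and both $G$ and the trivial group occur among the $G_{\LL}$.
\item\label{II} $G=S_m$ with $3\leq m\leq5$, both $S_m$ and $S_{m-1}$ occur, and each $G_{\LL}$ is conjugate to a Young subgroup or is dihedral of order $8$.
\end{enumerate}
Put $Y=\coprod_{\LL}G/G_{\LL}$. Let $\Coh_G(Y\times Y)$ be the category of $G$-equivariant vector bundles on $Y\times Y$, with convolution as the monoidal structure. By \cite[Section~5]{BFO}, see also \cite{LO}, there is a monoidal equivalence over $\mathbb{C}$
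\begin{equation}\label{eqBFO}
\cA_{\J}\simeq\Coh_G(Y\times Y),
\end{equation}
which matches left cells with the orbits in $Y$.

We call the following cells \emph{thin}: the exceptional cells, the cells $\{e\}$ and $\{w_0\}$, and all cells in types $H_3$ and $H_4$ other than the cell with $\mathbf{a}=6$ in type $H_4$. In a thin cell, all intersections of a left and a right cell have the same size, which is one or two. If it is two, then the non-trivial simple object $X$ of $\cB_{dd}$ satisfies $X^2\cong\one\oplus X$ or $X^2\cong\one$. For these facts see \cite[Section~8]{MMMTZ} and \cite{RT}.

If $X^2\cong\one$, the associator on $X^3$ is a scalar $\varepsilon$, and $\varepsilon=\pm1$ by the pentagon axiom. By Proposition~\ref{propform}, this sign does not depend on $\Bbbk$. For the exceptional cells we have $X^2\cong\one$ and $\varepsilon=-1$, by \cite{Os2}.

\subsection{The results}\label{s5.2}

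If $G$ acts on a category $\N$, we write $\N^{G_{\LL}}$ for the category of $G_{\LL}$-equivariant objects. We let $G\times\Gamma$ act on $\overline{\Bbbk}^{\times}$ through $\Gamma$, and use continuous cohomology.

\begin{theorem}\label{thmW}
Let $\J$ be a non-exceptional two-sided cell of a Weyl group, and let $\Bbbk$ be any field of characteristic zero.
\begin{enumerate}[$($i$)$]
\item\label{W1} There is a monoidal equivalence $\cB_{\J}\simeq\Coh_G(Y\times Y)$ over $\Bbbk$.
\item\label{W2} Up to equivalence, simple transitive $2$-representations $\M$ of $\cS$ with apex $\J$ correspond bijectively to indecomposable finitary semisimple categories $\N$ with a $\Bbbk$-linear $G$-action. We have $\M/\rad\M\simeq\bigoplus_{\LL}\N^{G_{\LL}}$.
\item\label{W3} They are classified by the $(G\times\Gamma)$-conjugacy classes of pairs $(H,\psi)$, where $H$ is an open subgroup of $G\times\Gamma$ and $\psi\in H^2(H,\overline{\Bbbk}^{\times})$.
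\end{enumerate}
\end{theorem}

For $\varepsilon=\pm1$, an \emph{$\varepsilon$-triple} $(D,\sigma,c)$ consists of a division algebra $D$, a $\Bbbk$-algebra automorphism $\sigma$ of $D$ and an element $c\in D^{\times}$ such that $\sigma^2=\mathrm{Ad}_c$ and $\sigma(c)=\varepsilon c$. We consider triples up to isomorphism and up to replacing $(\sigma,c)$ by $(\mathrm{Ad}_z\circ\sigma,\,z\sigma(z)c)$, where $z\in D^{\times}$.

\begin{theorem}\label{thmsmall}
Let $\J$ be a thin cell. If $\cB_{dd}$ has rank one, or if $X^2\cong\one\oplus X$, then simple transitive $2$-representations with apex $\J$ are classified by isomorphism classes of division algebras. If $X^2\cong\one$, they form two families. One is indexed by isomorphism classes of division algebras, and the other by classes of $\varepsilon$-triples.
\end{theorem}

\subsection{Uniqueness of the split rational form}\label{s5.3}

A monoidal autoequivalence is called \emph{soft} if it fixes the isomorphism class of every object. The next lemma is an instance of the descent theory of \cite{EG}.

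\begin{lemma}\label{lem90}
Let $\cB$ and $\cB'$ be split multifusion categories over $\mathbb{Q}$ which become monoidally equivalent over $\mathbb{C}$. Assume that every soft autoequivalence of the complexification is monoidally isomorphic to the identity. Then $\cB$ and $\cB'$ are monoidally equivalent, with the same matching of simple objects.
\end{lemma}

\begin{proof}
The underlying functor of the complex equivalence comes from a linear equivalence $\Phi\colon\cB\to\cB'$. The monoidal structures on $\Phi$ form a variety $\mathcal{X}$ over $\mathbb{Q}$, with $\mathcal{X}(\mathbb{C})\neq\varnothing$. The natural automorphisms of $\Phi$ form a split torus $\mathbb{T}$ which acts on $\mathcal{X}$. Two complex points of $\mathcal{X}$ differ by a soft autoequivalence, so $\mathbb{T}(\mathbb{C})$ is transitive on $\mathcal{X}(\mathbb{C})$.

The common stabilizer of the points is a closed subgroup of a split torus. It is therefore defined over $\mathbb{Q}$, and the quotient is again a split torus. The reduced variety $\mathcal{X}$ is a torsor over this quotient. By Hilbert's Theorem~90 it has a rational point.
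\end{proof}

\begin{lemma}\label{lemsoft}
In cases \eqref{I} and \eqref{II}, every soft autoequivalence $\Phi$ of the complex category $\Coh_G(Y\times Y)$ is monoidally isomorphic to the identity.
\end{lemma}

\begin{proof}
Let $Y_0\subset Y$ be a fixed point. Let $Y_1\subset Y$ be a free orbit in case \eqref{I}, and an orbit isomorphic to $\{1,\dots,m\}$ in case \eqref{II}. Being soft, $\Phi$ preserves all components of the multifusion category. We first show that its restriction to $\Coh_G(Y_0\times Y_0)=\Rep(G)$ is trivial.

In case \eqref{I}, this restriction is given by a $2$-cocycle $\mu$ on the character group of $G$. The category $\Coh_G(Y_1\times Y_0)$ is a $\Rep(G)$-module category of rank one, and $\Phi$ identifies it with its twist by $\mu$. Hence $\mu$ is a coboundary.

In case \eqref{II}, let $V$ be the standard module of dimension $m-1$. The module $V\otimes V$ is multiplicity free. So $\Phi$ fixes all primitive idempotents of $\End(V\otimes V)$, and hence fixes the flip. Every simple module is a summand of a tensor power of $V$, so the restriction of $\Phi$ is a symmetric monoidal functor. By Tannaka duality it comes from an automorphism of $S_m$. This automorphism is inner, so the restriction is trivial.

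We may thus assume that $\Phi$ is the identity on $\Rep(G)$. Left convolution identifies $\Coh_G(Y\times Y)$ with the category of $\Rep(G)$-module endofunctors of $\Coh_G(Y\times Y_0)$. So $\Phi$ acts on $\Coh_G(Y\times Y_0)$ as convolution with an invertible object $u$. The monoidal structure of $\Phi$ then identifies $\Phi$ with conjugation by $u$.

The object $u$ is an equivariant line bundle on the graph of a $G$-automorphism $g$ of $Y$. Since $\Phi$ fixes the trivial line bundle on each orbit in $Y\times Y_0$, the map $g$ preserves all orbits and the line bundle $u$ is trivial. So $\Phi\cong(g\times g)_*$, and $g\times g$ preserves every $G$-orbit in $Y\times Y$.

In case \eqref{I}, $g$ acts on $Y_1$ as some $z\in G$. For $y\in Y$ and $y_1\in Y_1$, the pair $(gy,zy_1)$ lies in the orbit of $(y,y_1)$, which forces $gy=zy$. The equivariant structures now give a monoidal isomorphism from $(z\times z)_*$ to the identity.

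In case \eqref{II}, $g$ is the identity on each orbit whose stabilizers are self-normalizing. This covers $Y_1$ and the orbits with dihedral stabilizers of order $8$. Any other orbit is the set of all maps $y\colon\{1,\dots,m\}\to\{1,\dots,r\}$ with prescribed sizes of fibres. For $j\in Y_1$, the value $y(j)$ depends only on the orbit of $(y,j)$. Hence $(gy)(j)=y(j)$ for all $j$, and $g$ is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thmW}}\label{s5.4}

We first check that $\Coh_G(Y\times Y)$ is split over $\mathbb{Q}$. This means that $\mathbb{Q}$ is a splitting field for the stabilizer of every point of $Y\times Y$. In case \eqref{I} this is clear.

In case \eqref{II}, such a stabilizer is a Young subgroup or a subgroup of a dihedral group of order $8$. It is not cyclic of order $4$. Indeed, a Young subgroup or a Sylow $2$-subgroup of $S_m$ which contains a cyclic group of order $4$ also contains its normalizer, which has order $8$. All remaining possibilities are split over $\mathbb{Q}$. Claim~\eqref{W1} now follows from \eqref{eqBFO}, Proposition~\ref{propform} and Lemmata~\ref{lem90} and~\ref{lemsoft}.

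Let $\mathrm{Vec}_G$ be the category of $G$-graded $\Bbbk$-vector spaces. Its $2$-representations are the finitary categories with a $G$-action. The algebra $A'=\prod_{\LL}\Bbbk[G_{\LL}]$ in $\mathrm{Vec}_G$ is separable. Its category of bimodules is $\Coh_G(Y\times Y)$, and $\N^{A'}=\bigoplus_{\LL}\N^{G_{\LL}}$. So claim~\eqref{W2} follows from claim~\eqref{W1}, Theorem~\ref{thmred}, Proposition~\ref{propmorita} and Lemma~\ref{lemrad}.

For claim~\eqref{W3} we combine the argument of \cite{Os1} with Galois descent. Each $\N$ becomes split over some finite Galois extension $K/\Bbbk$, with group $\Sigma$, say. By descent, the categories $\N$ which are split by $K$ correspond bijectively to split semisimple $K$-linear categories with a semilinear action of $G\times\Sigma$. The inverse construction takes $\Sigma$-equivariant objects.

Up to equivalence and relabelling, such an action is given by the permutation action on the set $\Omega$ of simple objects and a class in $H^2(G\times\Sigma,(K^{\times})^{\Omega})$. The category $\N$ is indecomposable if and only if $\Omega$ is a single orbit. In that case Shapiro's lemma identifies the cohomology group with $H^2(H,K^{\times})$, where $H$ is the stabilizer of a point of $\Omega$. Choosing another point conjugates the resulting pair $(H,\psi)$. Enlarging $K$ replaces $H$ by its preimage and $\psi$ by its inflation. Passing to the limit over $K$ proves the claim.\qed

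\subsection{Proof of Theorem~\ref{thmsmall}}\label{s5.5}

By Theorem~\ref{thmred}, we have to classify the indecomposable semisimple $\cB_{dd}$-module categories $\N$. If $\cB_{dd}$ has rank one, they are the categories $D$-mod.

Let $X^2\cong\one\oplus X$. The category of $2\times2$ matrices with entries in $\cB_{dd}$ has the same module categories as $\cB_{dd}$. It has type $5$, with $E$ and $F$ given by $X$ in the two off-diagonal positions. The only Dynkin diagram with Coxeter number $5$ is $A_4$, and it has a unique two-colouring. The claim follows from Proposition~\ref{propspecies} and Subsection~\ref{s4.4}.

Let $X^2\cong\one$. An action of $\cB_{dd}$ is an autoequivalence $X$ with an isomorphism $\gamma\colon\mathrm{Id}\to X^2$ such that $X(\gamma)=\varepsilon\gamma_X$. Let $S\in\N$ be simple and put $D=\End(S)$. If $XS\not\cong S$, then $\N$ is the free module category $\cB_{dd}\otimes D$, and it is determined by $D$.

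Otherwise $\N$ has rank one. Choose an isomorphism $XS\cong S$. Then $X$ induces an automorphism $\sigma$ of $D$, and $\gamma_S$ becomes an element $c\in D^{\times}$. Naturality of $\gamma$ means that $\sigma^2=\mathrm{Ad}_c$, and the remaining condition means that $\sigma(c)=\varepsilon c$. Changing the chosen isomorphism by $z\in D^{\times}$ replaces $(\sigma,c)$ by $(\mathrm{Ad}_z\circ\sigma,z\sigma(z)c)$.\qed

\subsection{Two consequences}\label{s5.6}

\begin{corollary}\label{cordef}
Every complex simple transitive $2$-representation of $\cS$ whose apex is not the cell with $\mathbf{a}=6$ in type $H_4$ is defined over $\Bbbk_0$. For Weyl groups, all of them are defined over $\mathbb{Q}$.
\end{corollary}

\begin{proof}
The construction $\M\mapsto\M^A$ commutes with extension of scalars. In Theorems~\ref{thmQ} and~\ref{thmsmall}, take all division algebras to be $\Bbbk_0$. Over $\mathbb{C}$ there is no $(-1)$-triple, and the only $1$-triple comes from $(\Bbbk_0,\mathrm{id},1)$.

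In Theorem~\ref{thmW}, a complex $2$-representation is given by $H\subset G$ and $\psi\in H^2(H,\mathbb{C}^{\times})$. The Sylow subgroups of $H$ are cyclic, elementary abelian $2$-groups, or dihedral of order $8$. Hence $\psi^2=1$, and $\psi$ is represented by a cocycle with values $\pm1$. Its inflation to $H\times\Gamma$ defines the required rational form.
\end{proof}

These forms cannot always be chosen split. Let $W$ have type $E_6$ and let $G=S_3$; the trivial group then occurs among the $G_{\LL}$. Take $H=\mathbb{Z}/3$. In a split real form, $\N$ would be split of rank two. But then $\N^G$ is the category of modules over $\mathbb{R}[H]\cong\mathbb{R}\times\mathbb{C}$, which is not split.

\begin{corollary}\label{corclassical}
If $G=(\mathbb{Z}/2)^r$, then the number of real simple transitive $2$-representations with apex $\J$ is $(2^{r+1}+1)\prod_{i=0}^{r-1}(2^i+1)$. This covers all cells of all classical Weyl groups.
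\end{corollary}

\begin{proof}
Fix a subgroup $H_0\subset G$ of rank $h$, and consider the subgroups $H\subset G\times\Gamma$ with $H\cap G=H_0$. The subgroup $H=H_0$ carries $2^{h(h-1)/2}$ classes $\psi$. There are $2^{r-h}$ further subgroups, each isomorphic to $H_0\times\Gamma$. For these, Hilbert's Theorem~90 gives $H^2(H,\mathbb{C}^{\times})\cong H^2(H_0,\mathbb{R}^{\times})\times\mathrm{Br}(\mathbb{R})$, a group of order $2^{h(h+1)/2+1}$. Conjugation fixes all these pairs. So $H_0$ contributes $(2^{r+1}+1)2^{h(h-1)/2}$. Summing over $H_0$ with the $q$-binomial theorem gives the formula.
\end{proof}

\section{Categorification of simple modules}\label{s6}

\subsection{The result}\label{s6.1}

The complexified split Grothendieck group $[\M]$ of a $2$-representation $\M$ of $\cS$ is a $\mathbb{C}W$-module. By \cite{KM}, each two-sided cell $\J$ determines a simple \emph{special} module $V_{\J}$. It occurs exactly once in every transitive based module with apex $\J$, and in particular in the module of every left cell in $\J$. Its dimension is the number of left cells in $\J$. For Weyl groups these are Lusztig's special representations, up to the twist by the sign character which comes from the choice of Kazhdan--Lusztig basis.

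\begin{theorem}\label{thmspecial}
Let $W$ be a finite irreducible Coxeter group and let $V$ be a simple $\mathbb{C}W$-module. The following are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{sa} $V\cong[\M]$ for a $2$-representation $\M$ of $\cS$ over $\Bbbk_0$;
\item\label{sb} $V\cong[\M]$ for a $2$-representation $\M$ of $\cS$ over some extension of $\Bbbk_0$;
\item\label{sc} $V$ is special and its character is rational.
\end{enumerate}
In particular, every special module of an irreducible Weyl group has a finitary categorification over $\mathbb{Q}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thmspecial}}\label{s6.2}

Clearly \eqref{sa} implies \eqref{sb}. Assume \eqref{sb}. Then $W$ acts by integral matrices, so the character of $V$ is rational. The based module $[\M]$ is simple, hence transitive, and so it contains a special module. This proves \eqref{sc}.

Assume \eqref{sc}, say $V=V_{\J}$. It suffices to find a simple transitive $\M$ over $\Bbbk_0$, with apex $\J$, such that each $\M^{\theta_d}$ has rank one. Indeed, $[\M]$ then contains $V$, and has the same dimension by Theorem~\ref{thmred}\eqref{red2}.

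Let $\J$ be a non-exceptional cell of a Weyl group. Both elementary abelian $2$-groups and symmetric groups are Galois groups over $\mathbb{Q}$. Choose a Galois extension $K/\mathbb{Q}$ with group $G$, and let $\N=K$-mod with the Galois action. By Galois descent, $\N^{G_{\LL}}\simeq K^{G_{\LL}}$-mod has rank one for every $\LL$. Theorem~\ref{thmW}\eqref{W2} gives the required $\M$.

Let $\J$ be thin, and assume that $\cB_{dd}$ has rank one or that $X^2\cong\one$. Every simple $Z\in\cB_{d'd}$ then satisfies $Z^*Z\cong\one_d$. In the second case this holds because $X$ interchanges the two simple objects of $\cB_{d'd}$. So $Z$ is invertible, and all $\M^{\theta_{d'}}$ have the same rank. It thus suffices to give a $\cB_{dd}$-module category of rank one. In the first case take $\Bbbk_0$-mod. In the second take the $\varepsilon$-triple $(\Bbbk_0(\sqrt{-1}),\sigma,c)$, where $\sigma$ is complex conjugation, $c=1$ if $\varepsilon=1$, and $c=\sqrt{-1}$ if $\varepsilon=-1$.

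For the remaining cells the character of $V_{\J}$ is not rational, so there is nothing to prove. For the middle cell in type $I_2(n)$ with $n\notin\{3,4,6\}$, the special module is the reflection representation, whose character takes the value $2\cos(2\pi/n)$. The cells with $X^2\cong\one\oplus X$ contain $3$ left cells in type $H_3$, and $4$ or $9$ left cells in type $H_4$. The cell with $\mathbf{a}=6$ in type $H_4$ contains $24$ left cells; see \cite[Section~8]{MMMTZ} for these numbers. No irreducible character of these degrees is rational in the respective type, by the character tables in \cite{GP}.\qed

\end{document}
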